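\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\Gt}{\mathcal{G}_{\tau}}
\newcommand{\Ginf}{\mathcal{G}^{\infty}}
\newcommand{\GSo}{\mathcal{G}_{\mathscr{S},0}}
\newcommand{\GSoinf}{\mathcal{G}^{\infty}_{\mathscr{S},0}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\Cinfc}{\mathcal{C}^{\infty}_{\mathrm{c}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\dual}{\LL(\Gc(\Om),\Ct)}
\newcommand{\WF}{\mathrm{WF}}
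\newcommand{\Ell}{\mathrm{Ell}_{\mathrm{sc}}}
\newcommand{\Pisc}{\Pi_{\mathrm{sc}}}
\newcommand{\Psc}[1]{{}_{\mathrm{pr}}\Psi^{#1}_{\mathrm{sc}}(\Om)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\tr}[1]{{}^{t}\!#1}
\newcommand{\dslash}{d\hspace{-0.4em}{}^{-}\hspace{-0.2em}}

\begin{document}

\title{\bf Plane waves in the dual of a Colombeau algebra: a short proof of the Fourier characterization of generalized wave front sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Garetto's Fourier characterization of the $\G$- and $\Ginf$-wave front sets of a basic functional in $\dual$, and of her theorem on noncharacteristic regularity. The functional is tested on plane waves whose frequency is a generalized point. Taylor's formula and an induction then replace the symbolic calculus, the parametrix and the theory of microsupports.
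\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Regularity theory for Colombeau generalized functions \cite{Col} starts from the subalgebra $\Ginf(\Om)$ of $\G(\Om)$, introduced in \cite{O} as a substitute for $\Cinf(\Om)$. It now covers wave front sets \cite{DPS,V}, differential equations with generalized coefficients \cite{HO,HOP}, and pseudodifferential and Fourier integral operators with generalized symbols \cite{GGO,GH,GHO}. The kernels of these operators are in general functionals, which has led to the study of the dual $\dual$ \cite{G05a,G05b}.

In \cite{G06} Garetto used pseudodifferential operators with slow scale symbols to define two wave front sets, $\WF_\G(T)$ and $\WF_{\Ginf}(T)$, of a functional $T$. Her main theorem \cite[Theorem 3.13]{G06} states that for basic $T$ both sets can be read off from the decay of the Fourier transforms $\mF(\phi T)$ in cones. The proof follows the scheme of \cite[Chapter 8]{F} and \cite{GH}. It uses the symbolic calculus, a parametrix for a globally elliptic operator, pseudolocality, the projection of the wave front set onto the singular support and an inclusion for microsupports, and it ends with an analysis at infinity. We know of no other proof.

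Our aim is to prove this theorem, and the noncharacteristic regularity theorem \cite[Theorem 4.1]{G06}, without any of those tools. We consider the generalized numbers $\lara{\xi}^sT(g\,e^{-ix\xi})$, where $\xi=(\xi_\eps)_\eps$ is a moderate net in a cone and the test function $g$ has derivatives of slow growth in $\eps$. Let $Q_s(T)$ be the supremum of their ultra-pseudo-norms. If $A$ has order $0$ and is elliptic in the region considered, then dividing $g$ by the symbol of $A$ gives
\[
Q_s(T)\le\max\{Q_s(AT),\,Q_{s-1}(T),\,C\}
\]
with $C$ independent of $s$, and the middle term disappears by induction. The $\G$-statement says that every $Q_s$ is finite and the $\Ginf$-statement that the $Q_s$ are bounded, so one inequality serves for both.

The ingredients have a history. Solving the transposed equation approximately, with a plane wave on the right-hand side, is H\"ormander's method for differential operators \cite[Theorem 8.3.1]{H1}. It was adapted to differential operators on $\G(\Om)$ in \cite{DPS} and by H\"ormann, Oberguggenberger and Pilipovi\'c \cite{HOP}, whose argument is the closest to ours. Families of test functions with slow scale bounds occur in \cite[Section 6]{HO}, and the expansion of a pseudodifferential operator on an oscillating function is classical \cite{H65}. Vernaeve \cite[Sections 3 and 5]{V} describes microlocal regularity in $\G(\Om)$ by Fourier transforms at generalized points, using diagonal arguments like the one in Proposition \ref{prop_cut}. Our contribution is to combine these ideas in the quantities $Q_s$. Since $Q_s$ involves all slow test functions at once, we need neither the Neumann series nor the convolution estimates on nested cones of \cite{HOP}, and the argument applies to pseudodifferential operators and to functionals.

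The paper is organized as follows. Section \ref{sec_wave} computes the action of a transposed operator on a plane wave. Section \ref{sec_Q} introduces $Q_s$ and proves the inequality above. The Fourier characterization is obtained in Section \ref{sec_WF} and noncharacteristic regularity in Section \ref{sec_nonch}. From the literature we take only the definitions, recalled next, and the basic facts which give them a meaning.

\subsection{Notions from Colombeau theory}

Let $\Om\subseteq\R^n$ be open. We write $\lara{\eta}=(1+|\eta|^2)^{1/2}$, $\dslash\eta=(2\pi)^{-n}d\eta$ and $\|v\|_j=\sup_{|\alpha|\le j}\sup|\partial^\alpha v|$. The space $\D_K$ consists of the smooth functions on $\R^n$ with support in $K\Subset\Om$. Nets are indexed by $\eps\in(0,1]$, and the symbols $O$ and $o$ refer to $\eps\to0$. For a net $z$ of complex numbers put
\[
|z|_\esp=\inf\{\esp^N:\ N\in\R,\ z_\eps=O(\eps^{-N})\}.
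\]
The net is \emph{moderate} if $|z|_\esp<\infty$ and \emph{negligible} if $|z|_\esp=0$; the quotient ring is $\Ct$. We call it \emph{slow} if $|z|_\esp\le1$. For moderate nets $|z+w|_\esp\le\max\{|z|_\esp,|w|_\esp\}$ and $|zw|_\esp\le|z|_\esp|w|_\esp$, so sums and products of slow nets are slow. The set $\Pisc$ consists of the real nets with $\inf_\eps\omega_\eps>0$ and $\sup_\eps\eps\,\omega_\eps^p<\infty$ for all $p\ge0$. These nets are slow.

\subsubsection*{The algebras and the dual}
An element of $\G(\Om)$ is a net $(f_\eps)_\eps$ in $\Cinf(\Om)$ for which all the nets $\sup_K|\partial^\alpha f_\eps|$, $K\Subset\Om$, are moderate, taken modulo the nets for which they are all negligible. It lies in $\Ginf(\Om)$ if for each $K$ these nets are $O(\eps^{-N})$ with $N$ independent of $\alpha$. It lies in $\Gc(\Om)$ if it has a representative in some $\D_K$.

The dual $\dual$ consists of the continuous $\Ct$-linear functionals $T$ on $\Gc(\Om)$. Continuity means \cite{G05a} that for each $L\Subset\Om$ there are $j\in\N$ and $C>0$ such that
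\begin{equation}\label{cont}
|T(v)|_\esp\le C\,\big|(\|v_\eps\|_j)_\eps\big|_\esp\qquad\text{whenever $v\in\Gc(\Om)$ is represented by $(v_\eps)_\eps$ in $\D_L$.}
\end{equation}
The duals form a sheaf, and $\G(\Om)$ embeds in $\dual$ by $f(v)=\int fv\,dx$ \cite[Theorems 1.2, 3.1]{G05b}. A functional is \emph{basic} if $T(v)=[(T_\eps(v_\eps))_\eps]$ for distributions $T_\eps\in\D'(\Om)$ with the following property: for each $L\Subset\Om$ there are $j,N\in\N$ and $\eps_0>0$ such that
\begin{equation}\label{basic}
|T_\eps(v)|\le\eps^{-N}\|v\|_j\qquad(v\in\D_L,\ \eps\le\eps_0).
\end{equation}
Clearly \eqref{basic} implies \eqref{cont}.

\subsubsection*{The Fourier transform}
The algebra $\Gt(\R^n)$ consists of the nets $(F_\eps)_\eps$ in $\mathcal{O}_{\mathrm M}(\R^n)$ such that for each $\alpha$ there is $M$ making $\sup_\eta\lara{\eta}^{-M}|\partial^\alpha F_\eps(\eta)|$ moderate. They are taken modulo the nets for which the same holds with ``negligible''. If $T$ is basic and $\phi\in\Cinfc(\Om)$, then by \eqref{basic}
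\begin{equation}\label{FT}
F_\eps(\eta)=T_\eps(\phi\,e^{-i\,\cdot\,\eta})
\end{equation}
defines an element $\mF(\phi T)$ of $\Gt(\R^n)$. This agrees with the definition by transposition in \cite{G06}, since $T_\eps(\phi\widehat v)=\int F_\eps v\,d\eta$ for $v\in\mathscr{S}(\R^n)$.

Let $\Ga\subseteq\R^n\setminus0$ be a cone. An element of $\Gt(\R^n)$ belongs to $\GSo(\Ga)$ if \emph{some} representative $(G_\eps)_\eps$ satisfies
\begin{equation}\label{decay}
\sup_{\eta\in\Ga}\lara{\eta}^l|G_\eps(\eta)|=O(\eps^{-N_l})\qquad\text{for all }l\in\N,
\end{equation}
with suitable $N_l\in\N$. It belongs to $\GSoinf(\Ga)$ if $N_l$ can be taken independent of $l$.

\subsubsection*{Pseudodifferential operators and wave front sets}
A \emph{slow scale symbol} $a$ of order $m\in\R$ is represented by a net $(a_\eps)_\eps$ in $S^m_{1,0}(\Om\times\R^n)$ such that for each $K\Subset\Om$ there is $\omega\in\Pisc$ with
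\begin{equation}\label{symbol}
|\partial_\eta^\alpha\partial_x^\beta a_\eps(x,\eta)|\le c_{\alpha\beta}\,\omega_\eps\lara{\eta}^{m-|\alpha|}\qquad(x\in K,\ \eta\in\R^n,\ \alpha,\beta\in\N^n).
\end{equation}
Nets with negligible symbol seminorms are factored out. A point $(x_0,\xi_0)\in\Om\times(\R^n\setminus0)$ belongs to $\Ell(a)$ if some representative satisfies
\begin{equation}\label{ell}
|a_\eps(x,\eta)|\ge\sigma_\eps^{-1}\lara{\eta}^m\qquad(x\in U,\ \eta\in\Ga,\ |\eta|\ge r_\eps),
\end{equation}
where $U$ is an open neighborhood of $x_0$, $\Ga$ is a conic neighborhood of $\xi_0$ and $r,\sigma\in\Pisc$.

The operator $A=a(x,D)$ and its transpose act on representatives:
\begin{equation}\label{transp}
\tr{A}_\eps v(y)=\int e^{-iy\eta}\Big(\int e^{ix\eta}a_\eps(x,\eta)v(x)\,dx\Big)\dslash\eta .
\end{equation}
We write $A\in\Psc{m}$ if $A$ is properly supported, that is, if its kernel $k_A\in\LL(\Gc(\Om\times\Om),\Ct)$ has proper support. Then, for $K\Subset\Om$, the projection $K'$ of $\supp k_A\cap(K\times\Om)$ on the second factor is compact. Since $k_A(v\otimes u)=\int u\,\tr{A}v\,dy$, we have $\supp\tr{A}v\subseteq K'$ when $\supp v\subseteq K$. Hence, if $\psi\in\Cinfc(\Om)$ equals $1$ near $K\cup K'$, the action of $A$ on the dual is given by
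\begin{equation}\label{action}
AT(v):=T(\tr{A}v)=T(\psi\,\tr{A}v)\qquad(\supp v\subseteq K).
\end{equation}

Finally, $(x_0,\xi_0)\notin\WF_\G(T)$ means that there is $a(x,D)\in\Psc{0}$ with $(x_0,\xi_0)\in\Ell(a)$ and $a(x,D)T\in\G(\Om)$. The set $\WF_{\Ginf}(T)$ is defined likewise with $\Ginf(\Om)$ in place of $\G(\Om)$.

\section{Action of a generalized pseudodifferential operator on plane waves}\label{sec_wave}

We first fix the test functions to be used. The index $\eps$ is omitted when no confusion can arise.

\begin{definition}
A \emph{frequency} in a cone $\Ga$ is a net $\xi=(\xi_\eps)_\eps$ in $\Ga$ with $|\xi_\eps|$ moderate. To it we attach
\[
\la_\eps=\lara{\xi_\eps},\qquad E_\eps(x)=e^{-ix\xi_\eps}.
\]
A net $(g_\eps)_\eps$ in $\Cinf(\R^n)$ is \emph{slow} if $\|g_\eps\|_j$ is slow for every $j$. We denote by $\Sigma_K$ the set of slow nets in $\D_K$.
\end{definition}

Thus $\la^s\in\Ct$ for all real $s$, and $gE\in\Gc(\Om)$ for $g\in\Sigma_K$. For a slow scale symbol $a$ of order $m$ we put $a_\xi(x)=\la^{-m}a(x,\xi)$. By \eqref{symbol}, multiplication by $a_\xi$ preserves $\Sigma_K$.

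\begin{proposition}\label{prop_exp}
Let $A=a(x,D)$, where $a$ is a slow scale symbol of order $m$. For every frequency $\xi$, every $g\in\Sigma_K$ and every integer $k\ge1$ there are $g'\in\Sigma_K$ and a slow net $h$ such that
\begin{equation}\label{exp}
\tr{A}(gE)=\la^m\big(a_\xi\,g+\la^{-1}g'+\la^{-k}h\big)E.
\end{equation}
\end{proposition}

\begin{proof}
The substitution $\eta=\xi+\zeta$ in \eqref{transp} gives
\[
\tr{A}(gE)(y)=E(y)\int e^{-iy\zeta}\Big(\int e^{ix\zeta}a(x,\xi+\zeta)g(x)\,dx\Big)\dslash\zeta .
\]
We insert Taylor's formula
\[
a(x,\xi+\zeta)=\sum_{|\alpha|<k}\frac{\zeta^\alpha}{\alpha!}\,\partial_\eta^\alpha a(x,\xi)+R(x,\zeta).
\]
By Fourier inversion the term of index $\alpha$ contributes $E\,(i\partial)^\alpha\big(g\,\partial^\alpha_\eta a(\cdot,\xi)\big)/\alpha!$. So \eqref{exp} holds with
\[
g'=\la^{1-m}\sum_{0<|\alpha|<k}\frac{(i\partial)^\alpha\big(g\,\partial^\alpha_\eta a(\cdot,\xi)\big)}{\alpha!},\qquad
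h(y)=\la^{k-m}\int e^{-iy\zeta}\Big(\int e^{ix\zeta}R(x,\zeta)g(x)\,dx\Big)\dslash\zeta ,
\]
and $g'\in\Sigma_K$ by \eqref{symbol}.

It remains to see that $h$ is slow. Peetre's inequality gives $\lara{\xi+t\zeta}^{m-k}\le c\,\la^{m-k}\lara{\zeta}^{|m-k|}$ for $0\le t\le1$. With the integral form of $R$ and \eqref{symbol}, we obtain for each $l\in\N$ a slow net $\omega$ such that
\[
\big|(1-\Delta_x)^l\big(R(x,\zeta)g(x)\big)\big|\le\omega\,\la^{m-k}\lara{\zeta}^{k+|m-k|}.
\]
After integration by parts, the inner integral in $h$ is therefore at most $c\,\omega\,\la^{m-k}\lara{\zeta}^{k+|m-k|-2l}$ in modulus. Taking $2l>j+k+|m-k|+n$ shows that $\|h\|_j$ is slow.
\end{proof}

\section{$\G$-regularity and $\Ginf$-regularity tested by plane waves}\label{sec_Q}

In this section $K\Subset\Om$ and a cone $\Ga$ are fixed. The functionals need not be basic.

\begin{definition}
For $T\in\dual$ and $s\in\R$ let
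\[
Q_s(T)=\sup\big\{|\la^s\,T(gE)|_\esp:\ g\in\Sigma_K,\ \xi\text{ a frequency in }\Ga\big\}\in[0,\infty].
\]
We say that $T$ is \emph{$\G$-regular on $K\times\Ga$} if $Q_s(T)<\infty$ for all $s$, and \emph{$\Ginf$-regular on $K\times\Ga$} if $\sup_sQ_s(T)<\infty$.
\end{definition}

\begin{remark}\label{rem_Q}
The quantity $Q_s(T)$ is nondecreasing in $s$, $K$ and $\Ga$. For $f\in\G(\Om)$ we have $\la^{2l}\int fgE\,dx=\int E\,(1-\Delta)^l(fg)\,dx$, whence
\[
Q_{2l}(f)\le\max_{|\alpha|\le2l}\big|(\textstyle\sup_K|\partial^\alpha f_\eps|)_\eps\big|_\esp .
\]
So the elements of $\G(\Om)$ are $\G$-regular, and those of $\Ginf(\Om)$ are $\Ginf$-regular, on every $K\times\Ga$.
\end{remark}

\begin{proposition}\label{prop_main}
Let $T\in\dual$ and $A=a(x,D)\in\Psc{m}$. There is a constant $C$ such that the following hold for all $s\in\R$:
\begin{itemize}
\item[(i)] $Q_{s-m}(AT)\le\max\{Q_s(T),C\}$;
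\item[(ii)] if \eqref{ell} holds on $U\times\Ga$ and $K\subseteq U$, then $Q_s(T)\le\max\{Q_{s-m}(AT),C\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\psi$ as in \eqref{action}, and $j$, $C$ as in \eqref{cont} for $L=\supp\psi$. Each derivative of $E$ costs at most a factor $\la$. Hence $\|\la^suE\|_j$ is slow if $u\in\Sigma_L$ and $s\le-j$, and so
\begin{equation}\label{start}
|\la^sT(uE)|_\esp\le C\qquad(u\in\Sigma_L,\ s\le-j).
\end{equation}
Now let $s\in\R$, $g\in\Sigma_K$, and let $\xi$ be a frequency in $\Ga$. By \eqref{action} and \eqref{exp} with $k\ge s+j$,
\begin{equation}\label{key}
\la^{s-m}AT(gE)=\la^sT(a_\xi gE)+\la^{s-1}T(g'E)+z,
\end{equation}
where $z=\la^{s-k}T(\psi hE)$ satisfies $|z|_\esp\le C$ by \eqref{start}.

$(i)$ This follows from \eqref{key}, because $a_\xi g$ and $g'$ belong to $\Sigma_K$.

$(ii)$ We use the representative of $a$ which satisfies \eqref{ell}. Write $g=a_\xi g_1+\la^{-1}g_2$, where
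\[
(g_1,g_2)=(g/a_\xi,\,0)\ \text{ if }|\xi_\eps|\ge r_\eps,\qquad (g_1,g_2)=(0,\,\la g)\ \text{ if }|\xi_\eps|<r_\eps .
\]
In the first case $|1/a_\xi|\le\sigma_\eps$ on $U$, and in the second $\la_\eps\le1+r_\eps$. With the quotient rule this shows that $g_1,g_2\in\Sigma_K$. Applying \eqref{key} to $g_1$ we get
\[
\la^sT(gE)=\la^{s-m}AT(g_1E)+\la^{s-1}T\big((g_2-g_1')E\big)-z,\qquad|z|_\esp\le C.
\]
Therefore
\[
Q_s(T)\le\max\{Q_{s-m}(AT),\,Q_{s-1}(T),\,C\}\qquad\text{for all }s\in\R.
\]
By \eqref{start} the assertion is true for $s\le-j$. The last inequality and the monotonicity of $Q_s$ carry it from $s-1$ to $s$.
\end{proof}

\section{Fourier characterization of $\WF_\G(T)$ and $\WF_{\Ginf}(T)$ for a basic functional}\label{sec_WF}

The numbers $Q_s(T)$ see only moderate frequencies, whereas \eqref{decay} concerns the whole cone. The net \eqref{FT} need not satisfy \eqref{decay} even if $T=0$, as the example $T_\eps=e^{-1/\eps}\delta_{x_0}$ shows. The remedy is to cut off the remaining frequencies. Fix $\chi\in\Cinfc(\R^n)$ supported in the unit ball, with $0\le\chi\le1$ and $\chi(0)=1$.

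\begin{proposition}\label{prop_cut}
Let $(F_\eps)_\eps$ represent $F\in\Gt(\R^n)$.
\begin{itemize}
\item[(i)] If $(t_\eps)_\eps$ is a negligible net in $(0,1]$, then $\chi(t_\eps\eta)F_\eps(\eta)$ also represents $F$.
\item[(ii)] Let $N_l\in\N$ be such that $\la_\eps^lF_\eps(\xi_\eps)=o(\eps^{-N_l})$ for all $l\in\N$ and all frequencies $\xi$ in $\Ga$. Then $F$ has a representative satisfying \eqref{decay} with the same $N_l$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Apply Leibniz' rule together with the bound $|\partial_\eta^\alpha(1-\chi(t\eta))|\le c_\alpha t\lara{\eta}$, valid for $0<t\le1$ and all $\alpha$.

$(ii)$ Given $l,q\in\N$, choose $\xi_\eps$ in $\{\eta\in\Ga:|\eta|\le\eps^{-q}\}$ at which $\lara{\eta}^l|F_\eps(\eta)|$ is at least half its supremum over this set. Then $\xi$ is a frequency. Hence, for each $q$, the statement
\begin{equation}\label{Hq}
\lara{\eta}^l|F_\eps(\eta)|\le\eps^{-N_l}\qquad\text{for all $l\le q$ and all $\eta\in\Ga$ with $|\eta|\le\eps^{-q}$}
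\end{equation}
is true for small $\eps$. Let $q(\eps)$ be the largest integer $q\le1/\eps$ for which \eqref{Hq} is true at $\eps$, and $0$ if there is none. Then $q(\eps)\to\infty$, so $\eps^{q(\eps)}$ is negligible. By $(i)$ the net $G_\eps(\eta)=\chi(\eps^{q(\eps)}\eta)F_\eps(\eta)$ represents $F$, and by \eqref{Hq} it satisfies \eqref{decay}.
\end{proof}

The equivalence of (a) and (c) in the next theorem is \cite[Theorem 3.13]{G06}.

\begin{theorem}\label{theo_main}
Let $T\in\dual$ be basic and $(x_0,\xi_0)\in\Om\times(\R^n\setminus0)$.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{itemize}
\item[(a)] $(x_0,\xi_0)\notin\WF_\G(T)$;
\item[(b)] $T$ is $\G$-regular on $K\times\Ga$ for some compact neighborhood $K$ of $x_0$ and some conic neighborhood $\Ga$ of $\xi_0$;
\item[(c)] $\mF(\phi T)\in\GSo(\Ga)$ for some $\phi\in\Cinfc(\Om)$ with $\phi(x_0)=1$ and some conic neighborhood $\Ga$ of $\xi_0$.
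\end{itemize}
\item[(ii)] The same holds with $\WF_{\Ginf}(T)$, $\Ginf$-regularity and $\GSoinf(\Ga)$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove $(i)$ and $(ii)$ together.

(a)$\Rightarrow$(b). Let $A\in\Psc{0}$ satisfy \eqref{ell} on $U\times\Ga$, with $AT\in\G(\Om)$ in case $(i)$ and $AT\in\Ginf(\Om)$ in case $(ii)$. Take a compact neighborhood $K\subseteq U$ of $x_0$ and apply Remark \ref{rem_Q} and Proposition \ref{prop_main}$(ii)$.

(b)$\Rightarrow$(c). Take $\phi\in\D_K$ with $\phi(x_0)=1$, and $F_\eps$ as in \eqref{FT}. Choose $N_l\in\N$ with $Q_l(T)<\esp^{N_l}$, independently of $l$ in case $(ii)$. The constant net $\phi$ lies in $\Sigma_K$, and $T(\phi E)=[(F_\eps(\xi_\eps))_\eps]$. So $\la_\eps^lF_\eps(\xi_\eps)=o(\eps^{-N_l})$ for every frequency in $\Ga$, and Proposition \ref{prop_cut}$(ii)$ gives (c).

(c)$\Rightarrow$(a). Choose $\tau\in\Cinf(\R^n)$ supported in $\Ga$, homogeneous of degree $0$ for $|\eta|\ge1$, and equal to $1$ for $|\eta|\ge1$ in a conic neighborhood of $\xi_0$. The operator $B=\phi\,\tau(D)\,\phi$ has a compactly supported kernel, and its symbol is
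\[
b(x,\eta)=\phi(x)\int e^{ix\zeta}\,\tau(\eta+\zeta)\,\widehat\phi(\zeta)\,\dslash\zeta .
\]
By Peetre's inequality $b\in S^0_{1,0}$. By the same inequality and the mean value theorem, $|b(x,\eta)-\phi(x)^2\tau(\eta)|\le c\lara{\eta}^{-1}$. Thus $B\in\Psc{0}$ and $(x_0,\xi_0)\in\Ell(b)$.

Let $(G_\eps)_\eps$ be a representative of $\mF(\phi T)$ satisfying \eqref{decay}. By Proposition \ref{prop_cut}$(i)$ with $t_\eps=e^{-1/\eps}$ we may assume that each $G_\eps$ has compact support. Then
\[
f_\eps(x)=\phi(x)\int e^{ix\eta}\,\tau(\eta)G_\eps(\eta)\,\dslash\eta
\]
is smooth, and $\|f_\eps\|_j=O(\eps^{-N_{j+n+1}})$. Its class $f$ lies in $\G(\Om)$, and in $\Ginf(\Om)$ in case $(ii)$. For $v\in\Gc(\Om)$ and $F_\eps$ as in \eqref{FT}, the number $BT(v)$ is represented by
\[
T_\eps(\tr{B}v_\eps)=\int\tau(\eta)F_\eps(\eta)\,\widehat{\phi v_\eps}(-\eta)\,\dslash\eta .
\]
Replacing $F_\eps$ by $G_\eps$ changes this by a negligible net, because $\sup\lara{\eta}^{-M}|F_\eps-G_\eps|$ is negligible for some $M$ and $\int\lara{\eta}^M|\widehat{\phi v_\eps}|\,d\eta$ is moderate. After the replacement the integral equals $\int f_\eps v_\eps\,dx$. Hence $BT=f$, which proves (a).
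\end{proof}

\begin{remark}
The operator $B$ does not depend on $\eps$. Ordinary pseudodifferential operators therefore suffice to define both wave front sets of a basic functional, as stated in \cite[Proposition 3.14]{G06}. Note also that no neighborhood is shrunk in passing from (a) to (c): the decay holds on the whole cone $\Ga$ of \eqref{ell} and for every $\phi\in\Cinfc(U)$.
\end{remark}

\section{Noncharacteristic regularity of basic functionals}\label{sec_nonch}

Condition (b) of Theorem \ref{theo_main} also yields \cite[Theorem 4.1]{G06}.

\begin{theorem}
Let $P=p(x,D)\in\Psc{m}$ and let $T\in\dual$ be basic. Then
\[
\WF_\G(PT)\subseteq\WF_\G(T)\subseteq\WF_\G(PT)\cup\Ell(p)^{\mathrm c},
\]
and the same inclusions hold for $\WF_{\Ginf}$.
\end{theorem}

\begin{proof}
We first check that $PT$ is basic. Let $(\theta_i)_i$ be a locally finite partition of unity in $\Cinfc(\Om)$, and choose $\psi_i$ as in \eqref{action} for $K=\supp\theta_i$. Then $PT$ is defined by the distributions
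\[
v\mapsto\sum_iT_\eps\big(\psi_i\,\tr{P}_\eps(\theta_iv)\big).
\]
On each $\D_L$ only finitely many terms occur. Integration by parts in the inner integral of \eqref{transp} gives $\|\tr{P}_\eps(\theta_iv)\|_j\le c\,\omega_\eps\|v\|_{2l}$ for $l\in\N$ with $2l>j+m+n$, where $\omega\in\Pisc$. So these distributions satisfy \eqref{basic}.

Theorem \ref{theo_main} now applies to both $T$ and $PT$. If $T$ is $\G$- or $\Ginf$-regular on $K\times\Ga$, then so is $PT$ by Proposition \ref{prop_main}$(i)$. This gives the first inclusion. Conversely, let $PT$ be $\G$- or $\Ginf$-regular on a neighborhood $K\times\Ga$ of a point of $\Ell(p)$. Shrinking $K$ and $\Ga$, we may apply Proposition \ref{prop_main}$(ii)$, so $T$ has the same regularity there. This gives the second inclusion.
\end{proof}

\end{document}
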